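\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ms}{\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Maximal pole of zeta functions]{Maximal pole of zeta functions\\ for Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
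\begin{abstract}
We prove that, near a Newton non-degenerate singular point, the maximal non-trivial pole of the Hodge zeta function is minus the minimal exponent. In particular this number is a pole of the motivic zeta function. No condition is imposed on the Newton polytope. We also prove a global version for non-degenerate systems of equations, and deduce the corresponding assertions for Igusa zeta functions. This gives the conjectured equality of the motivic oscillation index and the minimal exponent for non-degenerate isolated singularities. It also shows that the Denef--Sperber exponent for exponential sums is optimal for polynomials which are non-degenerate along all faces. For rational singularities the pole lies outside the domain of convergence, and its residue is an alternating sum. We express the leading term of this sum as a non-negative combination of Hilbert functions.
\end{abstract}
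\maketitle

\sect{Introduction}
Let $f$ be a non-zero polynomial on $X:=\C^n$ with $f(0)=0$ and ${\rm d}f(0)=0$. Let $A\subset\N^n$ be its support, and $\Gamma_+(f)$ its Newton polytope at the origin. Assume $f$ is {\it Newton non-degenerate}: for each compact face $\tau$, the polynomial $f_\tau$ has no singular zero in $\TT:=(\C^*)^n$. For $w\in\R_{\ges0}^n$ put $|w|:=\sum_iw_i$ and $N(w):=\min_{\mu\in A}\pr w\mu$. Set
$$\al_f:=\min\{\,|w|\mid w\in\R^n_{\ges0},\ N(w)\ges1\}.\leqno(1)$$
Thus $\al_f=1/c$, where $(c,\dots,c)\in\partial\Gamma_+(f)$. We call the smallest face containing this point the {\it diagonal face}.

M.~Saito \cite{Sa2} computes the motivic nearby fiber of $f$ face by face. He deduces that $-\al_f$ is the maximal root of the Bernstein--Sato polynomial $b_{f,0}(s)$ when $c>1$ and $f$ is simplicial, and observes that the case $c<1$ behaves differently \cite[Corollary 2 and Remark 2.6c]{Sa2}. It is now known that for every $c$ the number $-\al_f$ is the maximal root of $b_{f,0}(s)/(s+1)$. In other words, $\al_f$ is the {\it minimal exponent} of $f$ at $0$, see \cite[Corollary 3.3]{Sa1}, \cite{CDM}, \cite[Theorem 1.2]{Le}. The nearby fiber is the value at infinity of a zeta function, up to sign. In this paper we show that this root is also a {\it pole} of the zeta function.

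Let $E(Y)\in\Z[u,v]$ be the Hodge--Deligne polynomial with compact supports, and $L:=uv$. For a constructible subset $S\subset X$, put $V_0(S):=L^{-n}E(S)$ and
$$\aligned V_m(S)&:=L^{-mn}E\bigl(\{\gamma\in X(\C[t]/t^m)\mid\gamma(0)\in S,\ f(\gamma)=0\}\bigr)\quad(m\ges1),\\ Z_{f,S}(T)&:=\textstyle\sum_{m\ges0}\bigl(V_m(S)-V_{m+1}(S)\bigr)T^m.\endaligned\leqno(2)$$
Up to normalization, this is the Hodge realization of the naive motivic zeta function of Denef and Loeser \cite{DL}. We regard $T$ as $L^{-s}$. So we say that $-a$ is a {\it pole} of a rational function of $T$ if the function has a pole at a root of $T^N=L^{aN}$ for some $N$. The smooth points of $f^{-1}(0)$ produce a simple pole $-1$. The poles of $(1-L^{-1}T)Z_{f,S}(T)$ are called {\it non-trivial}.

\msn
{\bf Theorem 1.} {\it Let $f$ be Newton non-degenerate and singular at $0$. There are a Zariski-open neighborhood $U$ of $0$ and an irreducible closed subvariety $W\subset X$ containing $0$ with the following properties.

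{\rm(a)} For any $x\in U$, the non-trivial poles of $Z_{f,x}$ are at most $-\al_f$.

{\rm(b)} For a general point $x\in W$, the number $-\al_f$ is a non-trivial pole of $Z_{f,x}$.

\noindent
We can take $W=\{0\}$ if the diagonal face is compact. This is the case if $f$ is convenient or has an isolated singularity.}
\ms
A pole of the Hodge realization is a pole of the motivic zeta function itself. Assertion (a) is standard, and the content of the theorem is (b).

Cluckers, Musta\c{t}\u{a} and Nguyen \cite{CMN} measure the maximal non-trivial pole of Igusa zeta functions by the {\it motivic oscillation index}. This index is conjectured to be equal to the minimal exponent, see \cite{CN}, and \cite{CMN} proves the equality for non-rational singularities. For non-degenerate $f$ with $\al_f>1$, Denef and Hoornaert \cite{DH}, \cite{Ho} obtained the pole under a condition on the vertices of the diagonal face, which excludes in particular the squarefree monomials. The question whether $\al_f$ is always the optimal exponent is recalled in the introduction of \cite{CMN}. The bounds for exponential sums in \cite{DS}, \cite{Cl1}, \cite{Cl2}, \cite{CaN}, \cite{NY}, and results on the monodromy conjecture such as \cite{LPS}, go in the other direction, since they restrict the possible poles.

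There is a global version, which applies also to systems of equations. Let $f_1,\dots,f_r$ be non-zero polynomials of order at least $2$ at the origin, and set
$$g:=\textstyle\sum_{i=1}^ry_if_i\in\C[x,y],\qquad\al_{\bf f}:=\min_i\,\al_{g^{(i)}}\quad\hbox{with}\quad g^{(i)}:=g|_{y_i=1}.$$
We call ${\bf f}=(f_1,\dots,f_r)$ {\it strongly non-degenerate} if $g_\tau$ has no singular zero in the torus for {\it every} face $\tau$ of the convex hull of the support of $g$, including the convex hull itself. This holds for general coefficients with any given supports. For a single weighted homogeneous polynomial it is the same as Newton non-degeneracy. If such an ${\bf f}$ defines a complete intersection of codimension $r$ at $0$, then $\al_{\bf f}$ is its minimal exponent by Lee \cite[Theorem 1.2]{Le}. Define $Z_{\bf f}(T)$ as in (2), with $S=X$ and with the equations $f_1(\gamma)=\dots=f_r(\gamma)=0$.

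\msn
{\bf Theorem 2.} {\it If ${\bf f}$ is strongly non-degenerate, then $-\al_{\bf f}$ is the maximal pole of $(1-L^{-r}T)Z_{\bf f}(T)$.}
\ms
For a $p$-adic field $F$ with residue field $\F_q$, we get the Igusa zeta function by taking for $V_m$ the Haar measure of the set of integral points solving the equations modulo the $m$th power of the maximal ideal, with reduction in $S$. In this case $L$ is replaced by $q$, and $T=q^{-s}$.

\msn
{\bf Corollary 1.} {\it Assume that $f$ and $x$ in Theorem $1${\rm(b)}, or ${\bf f}$ in Theorem $2$, are defined over a number field $K$. Put $(\al,r)=(\al_f,1)$ in the first case, and $\al=\al_{\bf f}$ in the second. For almost all primes $\mathfrak p$ of $K$, there are infinitely many unramified extensions $F$ of $K_{\mathfrak p}$ such that $-\al$ is the maximal real part of a pole of the product of $1-q^{-r-s}$ and the Igusa zeta function. If $K=\Q$, this holds with $F=\Q_p$ for infinitely many $p$.}
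\ms
Together with the upper bound in \cite{Cl2}, this shows that the motivic oscillation index of a non-degenerate isolated singularity is its minimal exponent. For the corresponding index of an ideal, see \cite{Ng}. We also get the optimality of the exponent of Denef and Sperber \cite{DS}.

\msn
{\bf Corollary 2.} {\it Let $f\in\Z[x_1,\dots,x_n]$ be strongly non-degenerate, of order at least $2$ at $0$. For infinitely many primes $p$, we have}
$$\limsup_{m\to\infty}\ p^{m\al_f}\max_{b\in(\Z/p^m\Z)^*}\Bigl|\,p^{-mn}\!\!\sum_{x\in(\Z/p^m\Z)^n}\!\!e^{2\pi ibf(x)/p^m}\Bigr|>0.$$
\ms
The difficulty for $\al_f>1$ is that terms of the maximal order of magnitude occur with both signs, and may cancel almost completely. For $f=x^3+yz$, for instance, $m-1$ positive terms are opposed by $m-2$ negative ones, see Remark 2.5b. The proof has three steps. We first find all the terms of maximal order, using the Hodge numbers of toric hypersurfaces. We then regroup them into contributions of partial compactifications of the torus, whose signs are controlled by the connectivity of Milnor fibers. The resulting multiplicities are alternating sums of numbers of lattice points. We finally identify these with Euler characteristics of Koszul complexes of the canonical module of a toric ring, and show that the higher homology vanishes in the relevant degrees.

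We do not prove the conjectured equality for degenerate polynomials. When the diagonal face is not compact, we do not decide whether $x=0$ is allowed in Theorem 1(b). For the order of the pole we get in general only bounds, see Remark 2.5a.

Section 1 contains two lemmas on Hodge numbers and a criterion for the existence of a pole. Section 2 is devoted to the leading coefficients. The theorems and corollaries are deduced in Section 3.

\msn
{\bf Convention.} Put $[n]:=\{1,\dots,n\}$. For $I\subset[n]$, set
$$\TT_I:=\{x\in X\mid x_i\ne0\Leftrightarrow i\in I\},\qquad K_I:=\{k\in\N^n\mid k_i=0\Leftrightarrow i\in I\}.$$
Let $\al_I\in(0,\infty]$ be the minimum in (1) under the additional condition that $w_i=0$ for $i\in I$, and let $Q_I$ be the polytope where it is attained. So $\al_I\ges\al_\emptyset=\al_f$, and $\al_I$ is finite if and only if $f$ vanishes on $\TT_I$. We denote by $f_w$ the sum of the terms of $f$ of weight $N(w)$. For $B\subset[n]$, the vector $w_B$ is obtained from $w$ by replacing the coordinates outside $B$ by $0$.

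Rational functions of $L$ are expanded in powers of $L^{-1}$. We write $\deg\les b$ if every monomial $u^iv^j$ of the expansion has $i,j\les b$. The coefficient of $L^b$ is understood to be $0$ if $b\notin\Z$.

\sect{1. Zeta functions and Newton polytopes}
In this section we reduce the existence of a pole to the positivity of a leading coefficient.

\msn
{\bf 1.1.~Toric hypersurfaces.} For a regular function $g$ on a variety $Y$, set
$$\chi(Y,g):=\frac{L\,E(g^{-1}(0))-E(Y)}{L-1}.$$
Over a finite field, the corresponding number is the mean of the sums $\sum_y\psi(g(y))$ over the non-trivial additive characters $\psi$. The invariant $\chi$ is additive in $Y$, and $\chi(Y,0)=E(Y)$. Computing along the fibers over $Y$, we get
$$\chi\bigl(\C^r\times Y,\ \textstyle\sum_iy_ig_i\bigr)=L^rE(\{g_1=\dots=g_r=0\}).\leqno(1.1.1)$$

For a lattice polytope $\tau$, let $b(\tau)$ be the least positive integer $b$ such that $b\tau$ has a lattice point in its relative interior. Put $b(\emptyset):=0$.

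\msn
{\bf Lemma 1.1.} {\it Let $g$ be a Laurent polynomial, and $\tau$ the convex hull of its support. If $g_{\tau'}$ has no singular zero in $\TT$ for any non-empty face $\tau'\les\tau$, then $\deg\chi(\TT,g)\les n-b(\tau)$.}

\msn
{\it Proof.} This is clear if $g$ is zero or a monomial. Otherwise put $d:=\dim\tau+1$. Then $g^{-1}(0)\cong Z\times(\C^*)^{n-d+1}$, where $Z$ is a non-degenerate hypersurface of $(\C^*)^{d-1}$. By Danilov and Khovanskii \cite[\S3--4]{DK}, we have
$$L\,E(Z)=(L-1)^{d-1}+(-1)^dh(u,v).$$
Here $h$ is symmetric with non-negative coefficients, since $(h-1)/L$ gives the Hodge numbers of the primitive part of $H_c^{d-2}(Z)$. Moreover $h(u,1)$ is the numerator of the Ehrhart series of $\tau$, which has degree $d-b(\tau)$ by Ehrhart reciprocity. The assertion follows from $\chi(\TT,g)=(-1)^d(L-1)^{n-d}h$.

\msn
{\bf 1.2.~Weighted homogeneous functions.} The sign of the leading term can be controlled when there is a contracting action.

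\msn
{\bf Lemma 1.2.} {\it Let $Y=\C^p\times Y'$ with $Y'$ a torus, and $n=\dim Y$. Let $g\ne0$ be a regular function on $Y$ which is weighted homogeneous of degree $d>0$, for positive integral weights on $\C^p$ and weight $0$ on $Y'$. If the critical locus of $g$ has codimension at least $2a$, then the coefficient of $L^{n-a}$ in $\chi(Y,g)$ is non-negative.}

\msn
{\it Proof.} We may assume $a\in\Z$. Put $Y_c:=g^{-1}(c)$, and let $G\subset\C^*$ be the group of $d$th roots of unity. Since $Y\setminus Y_0=(Y_1\times\C^*)/G$, we have
$$H^\bullet(Y\setminus Y_0)=H^\bullet(Y_1)^G\otimes H^\bullet(\C^*).\leqno(1.2.1)$$
Hence $\chi(Y,g)=E(Y)-L\,E(Y_1/G)$. Both $Y$ and $Y_1$ are smooth. By Poincar\'e duality, the coefficient in question is therefore
$$\textstyle\sum_j(-1)^j\,h^{a,a}\bigl(H^j(Y,Y_1)^G\bigr).$$
It is enough to show that only $j=2a$ contributes.

The lowest weight part $W_jH^j(Y\setminus Y_0)$ is contained in the image of $H^j(Y)$. By (1.2.1) and strictness, the cokernel of $H^j(Y)\to H^j(Y_1)^G$ has weights $>j$. So $H^j(Y,Y_1)^G$ has weights $\ges j$, and this excludes $j>2a$.

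The function $g$ is a fibration over $\C^*$. So $H^j(Y,Y_1)$ is isomorphic to $H^j(Y,{\mathcal F})$ with ${\mathcal F}:={\bf R}\Gamma_{\{{\rm Re}\,g\les0\}}\Q_Y$. This complex is conic for the contracting action of $\R_{>0}$. Hence $H^j(Y,{\mathcal F})=H^j(Y',{\mathcal F}|_{Y'})$, where $Y'$ is the zero section, see \cite[Proposition 3.7.5]{KS}. The stalk of ${\mathcal H}^j{\mathcal F}$ at $y\in Y'\subset Y_0$ is the reduced cohomology of degree $j-1$ of the Milnor fiber at $y$. By Kato and Matsumoto \cite{KM}, this vanishes if $j$ is less than the codimension of the critical locus. So $j<2a$ is also excluded.

\msn
{\bf 1.3.~Non-degeneracy along the orbits.} For $S\subset\TT_I$, let $\TT_S\subset\TT$ be its inverse image by the projection $\TT\to\TT_I$. We say that $f$ is {\it non-degenerate along} $S$ if $f_k$ has no singular zero in $\TT_S$ for any $k\in K_I$. Newton non-degeneracy is the case $S=\{0\}$.

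\msn
{\bf Lemma 1.3a.} {\it If $f$ is Newton non-degenerate, there is a Zariski-open neighborhood $U$ of $0$ such that $f$ is non-degenerate along $\TT_I\cap U$ for every $I$.}

\msn
{\it Proof.} Let $\pi:Y\to X$ be the normalized blow-up of the ideal ${\mathfrak a}=(x^\mu\mid\mu\in A)$. Regard $f$ and the $x_i\partial_if$ as sections of the invertible sheaf ${\mathfrak a}{\mathcal O}_Y$, and let $Y^0$ be their common zero locus. Each point of the toric variety $Y$ over $\TT_I$ has the form $\lim_{t\to0}t^k\xi$ with $k\in K_I$, $\xi\in\TT$. It lies over the projection of $\xi$, and belongs to $Y^0$ if and only if $\xi$ is a singular zero of $f_k$. Since $\pi$ is proper, we can take $U:=X\setminus\pi(Y^0)$.
\ms
If $f$ vanishes on $\TT_I$, put $z=(x_i)_{i\in I}$ and write
$$f=\textstyle\sum_{i\in C_I}x_i\,g_i(z)+(\hbox{terms of degree}\ges2\hbox{ in the }x_i,\ i\notin I),\leqno(1.3.1)$$
where $C_I\subset[n]\setminus I$ and $g_i\ne0$. The critical points of $f$ in $\TT_I$ form the set
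$$Z_I:=\{z\in\TT_I\mid g_i(z)=0\ \ (i\in C_I)\}.$$

\msn
{\bf Lemma 1.3b.} {\it If $f$ is non-degenerate along a point $z\in Z_I$, then the ${\rm d}g_i(z)$ $(i\in C_I)$ are linearly independent.}

\msn
{\it Proof.} Suppose $\sum_ib_i\,{\rm d}g_i(z)=0$ with $b\ne0$. Define $k\in K_I$ by $k_i=1$ if $b_i\ne0$, and $k_i=2$ for the other $i\notin I$. Then $f_k=\sum_{b_i\ne0}x_ig_i$. It has a singular zero over $z$, given by $x_i=b_i$ for $b_i\ne0$. This is a contradiction.

\msn
{\bf 1.4.~Coefficients of the zeta function.} Set
$$e_m(S):=\frac{L\,V_m(S)-V_{m-1}(S)}{L-1},\qquad R_S(T):=\textstyle\sum_{m\ges2}e_m(S)\,T^m.$$
We have
$$\textstyle(1-T)\sum_{m\ges0}V_m(S)T^m=V_0(S)-TZ_{f,S}(T).\leqno(1.4.1)$$
So the poles of $R_S$ are the non-trivial poles of $Z_{f,S}$, with the same orders.

If $N(k)\ges m-1$, let $f_{k,m}$ be the sum of the terms of $f$ of $k$-weight $m-1$. It is either $f_k$ or $0$. The following is a form of the formulas of \cite{DH}, \cite{DS}, \cite{Gu}.

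\msn
{\bf Proposition 1.4.} {\it If $f$ is non-degenerate along a constructible set $S\subset\TT_I$, then}
$$e_m(S)=\sum_{k\in K_I,\ N(k)\ges m-1}L^{-n-|k|}\,\chi(\TT_S,f_{k,m}).\leqno(1.4.2)$$

\msn
{\it Proof.} Up to a set of measure zero, an arc centered in $S$ is $\gamma=t^k(\xi+t\eta(t))$ with $k\in K_I$, $\xi\in\TT_S$. The arcs with given $k$ and with $\xi$ in a subvariety $Y$ have measure $L^{-n-|k|}E(Y)$. If $f_k(\xi)\ne0$, then $f(\gamma)$ has order $N(k)$. If $f_k(\xi)=0$, then ${\rm d}f_k(\xi)\ne0$, so each further coefficient of $f(\gamma)$ is a non-constant affine function of a new coefficient of $\eta$. In this case the arcs with ${\rm ord}\,f(\gamma)\ges N(k)+1+j$ have relative measure $L^{-j}$ for $j\ges0$. Hence the contribution of $k$ to $LV_m-V_{m-1}$ vanishes if $N(k)\les m-2$. It is as stated in the two remaining cases.

\msn
{\bf 1.5.~Criterion for a pole.} Let $S$ be a finite disjoint union of sets as in Proposition 1.4, and let $a\in\Q_{>0}$ satisfy $a\les\al_I$ for all the $I$ which occur. The polynomial $f_k$ depends only on the relatively open cone of the dual fan containing $k$. Summing geometric series over a simplicial subdivision, we see that
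$$\textstyle\sum_{k\in K_I}L^{-|k|}\chi(\TT_S,f_k)T^{N(k)}\quad\hbox{and}\quad\Phi(T):=\sum_{k\in K_I}L^{-|k|}T^{N(k)}$$
are sums of fractions. Each denominator is a product of at most $n$ factors $1-L^{-|w|}T^{N(w)}$, with $|w|\ges aN(w)$. The terms with $N(k)\ges m$ in (1.4.2) are summed by $T(\Phi(1)-\Phi(T))/(1-T)$, which has no pole at $T=1$. For a sufficiently divisible positive integer $N$, we thus get
$$R_S(T)=\frac{P(T)}{D(T)\,(1-L^{-aN}T^N)^n}.\leqno(1.5.1)$$
Here $P$ is a polynomial in $T$, and $D$ is a product of factors $1-L^{-\nu'}T^{N'}$ with $\nu'>aN'$. In particular, no pole of $R_S$ exceeds $-a$.

\msn
{\bf Lemma 1.5.} {\it Assume $\deg e_m(S)\les-ma$ for $m\ges2$, and let $c(m)$ be the coefficient of $L^{-ma}$ in $e_m(S)$. Assume there are $\ep>0$ and an integer $\rho\ges1$ such that $c(m)\ges\ep m^{\rho-1}$ for all large multiples $m$ of $N$. Write
$$R_S(T)\,D(T)\,(1-L^{-aN}T^N)^{\rho-1}=\textstyle\sum_mG_mT^m.$$
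Then $G_m|_{u=v}\ne0$ for infinitely many $m$. In particular, $-a$ is a pole of $R_S$ of order at least $\rho$.}

\msn
{\it Proof.} We have $\deg G_m\les-ma$, and the non-constant terms of $D$ do not contribute to the coefficient of $L^{-ma}$. For a large multiple $m$ of $N$, this coefficient is therefore the $(\rho-1)$th difference of $c$ with step $N$. It is also the coefficient of $u^{-2ma}$ in $G_m|_{u=v}$. If it vanished for all large such $m$, then $c$ would eventually be zero or a polynomial of degree less than $\rho-1$ on the multiples of $N$. This contradicts the hypothesis.

\sect{2. Positivity of the leading coefficients}
In this section we verify the hypotheses of Lemma 1.5 for one orbit $\TT_I$.

\msn
{\bf 2.1.~Blocks.} Fix $I$ with $\al_I<\infty$. We assume throughout this section:
$$\hbox{\it Lemma $1.1$ applies to $f_k$ for every $k\in K_I$.}\leqno(2.1.1)$$
For $I=\emptyset$, this is Newton non-degeneracy.

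We call $I$ {\it regular} if $Q_I$ contains a vector whose coordinates outside $I$ are all positive. In that case, choose a rational point $w^0$ in the relative interior of $Q_I$, and put $A_0:=\{\mu\in A\mid\pr{w^0}\mu=1\}$. By duality in linear programming, with strict complementarity, there are $\la_\mu>0$ $(\mu\in A_0)$ such that
$$\textstyle\sum_{\mu\in A_0}\la_\mu\mu_i=1\quad(i\notin I),\qquad\sum_{\mu\in A_0}\la_\mu=\al_I.$$

Let $B_1,\dots,B_s$ be the finest partition of $[n]\setminus I$ such that no monomial of $A_0$ involves variables of two different parts. We call these parts {\it blocks}. They determine a partition $A_0=A_1\sqcup\dots\sqcup A_s$, and
$$|w|=\textstyle\sum_{\mu\in A_j}\la_\mu\pr w\mu\quad\hbox{for}\quad w\in\R^{B_j}.\leqno(2.1.2)$$
In particular, every $w\in Q_I$ takes the value $1$ on $A_0$.

For $J\subset[s]$, let $B_J$, $A_J$ be the corresponding unions. Let $f^J$ be the part of $f$ supported on $A_J$, and put $a_J:=\sum_{\mu\in A_J}\la_\mu$. Consider the polytopes
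$$Q^j:=\{w\in\R_{\ges0}^{B_j}\mid\pr w\mu=1\ \ (\mu\in A_j)\}.$$
Their integral points have coordinates $0$ or $1$. Let $H\subset[s]$ be the set of $j$ such that {\it all} the vertices of $Q^j$ are integral. Let $J_0\subset H$ consist of those $j$ for which $Q^j$ is a point, and put $\de:=|H\setminus J_0|$.

The blocks indexed by $J_0$ are exactly the sets $\{i\}$ with $i\in C_I$. Indeed, if $j\in J_0$, then $w^0$ is $1$ on $B_j$. So the monomials of $A_j$ are linear in the variables outside $I$, and $B_j$ has one element. Conversely, if $i\in C_I$, then $w^0_i\ges1$, with equality by minimality. So no monomial of $A_0$ involves $x_i$ together with another variable outside $I$. Thus $f^{J_0}$ is the linear part in (1.3.1).

Near $w^0$, the polytope $Q_I$ coincides with $\prod_jQ^j$. Hence $\dim Q_I=\sum_j\dim Q^j\ges\de$.

\msn
{\bf Theorem 2.1.} {\it Under the assumption $(2.1.1)$, we have $\deg e_m(\TT_I)\les-m\al_I$ for $m\ges2$. The coefficient $c_I(m)$ of $L^{-m\al_I}$ is non-negative for $m\gg0$. If $I$ is regular and $Z_I\ne\emptyset$, then there are $\ep>0$ and $N$ such that
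$$c_I(m)\ges\ep\,m^{\dim Q_I-\de}$$
for all large multiples $m$ of $N$.}

\msn
{\bf 2.2.~Terms of maximal degree.} For regular $I$ and $J\subset[s]$, let $P_J(m)$ be the set of $k\in K_I$ such that
$$\pr k\mu=m-1\ \hbox{ on }A_J,\qquad\pr k\mu=m\ \hbox{ on }A_0\setminus A_J,\qquad\pr k\mu\ges m\ \hbox{ on }A\setminus A_0.$$
For such $k$, we have $f_{k,m}=f^J$, and $|k|=m\al_I-a_J$ by (2.1.2).

Inequalities of the following type appear in \cite{DS}, \cite{Cl1}, \cite{CaN}. The use of $b(\tau)$ allows us to determine the cases of equality.

\msn
{\bf Lemma 2.2.} {\it Let $m\ges2$ and $k\in K_I$ with $N(k)\ges m-1$. Let $\tau$ be the convex hull of the support of $f_{k,m}$. Then
$$|k|+b(\tau)\ges m\al_I.$$
If equality holds, then $I$ is regular, and $k\in P_J(m)$ for some $J$.}

\msn
{\it Proof.} Put $b=b(\tau)$. Let $\nu$ be a lattice point in the relative interior of $b\tau$, with $\nu=0$ if $\tau=\emptyset$. Let $B$ be the set of $i\notin I$ such that $x_i$ occurs in $f_{k,m}$. Then $\nu_i\ges1$ for $i\in B$. Set
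$$k^*:=k+k_B/(m-1).$$
We have $\pr{k^*}\mu=m$ for $\mu\in A\cap\tau$, and $\pr{k^*}\mu\ges\pr k\mu\ges m$ for the other $\mu\in A$. Hence
$$m\al_I\les|k^*|=|k|+\frac{|k_B|}{m-1}\les|k|+\frac{\pr k\nu}{m-1}=|k|+b.$$

Assume that equality holds. Then $\nu_i=1$ for $i\in B$, and $k^*/m\in Q_I$. So $I$ is regular, and $\pr{k^*}\mu=m$ on $A_0$. It follows that each $\mu\in A_0\setminus\tau$ satisfies $\pr k\mu=m$ and involves no variable of $B$. Therefore $B=B_J$ for some $J$, and $A_0\cap\tau=A_J$.

It remains to show that $A\cap\tau\subset A_0$ when $\tau\ne\emptyset$. By (2.1.2), we have $b=|k_B|/(m-1)=a_J$ and $\pr{w^0}\nu=|w^0_B|=a_J$. So the linear function $w^0$, which is at least $1$ on $\tau$, takes the value $1$ at the interior point $\nu/b$. It is then constant on $\tau$, and Lemma 2.2 follows.
\ms
By (1.4.2) and Lemmas 1.1 and 2.2, we get the degree bound in Theorem 2.1, and also $c_I(m)=0$ unless $I$ is regular. Assume from now on that $I$ is regular. Let $\ep_J$ be the coefficient of $L^{n-a_J}$ in $\chi(\TT,f^J)$. Then
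$$c_I(m)=\textstyle\sum_{J\subset[s]}\ep_J\,|P_J(m)|.\leqno(2.2.1)$$
The integers $\ep_J$ can be negative.

\msn
{\bf 2.3.~Partial compactifications.} For each $j$, choose a vertex $v^j$ of $Q^j$, which is {\it not} integral if $j\notin H$. For $J\subset[s]$, let $S_J\subset B_J$ be the union of the supports of the $v^j$ $(j\in J)$, and set
$$Y_J:=\{x\in X\mid x_i\ne0\ \hbox{ for }i\notin S_J\}.$$
Let $\be_J$ be the coefficient of $L^{n-a_J}$ in $\chi(Y_J,f^J)$.

\msn
{\bf Proposition 2.3.} {\it We have $\be_J\ges0$ for every $J$, and $\be_{J_0}>0$ if $Z_I\ne\emptyset$. Moreover}
$$\be_J=\textstyle\sum_{J'\subset J\cap H}\ep_{J\setminus J'}.\leqno(2.3.1)$$

\msn
{\it Proof.} We have $\be_\emptyset=\ep_\emptyset=1$, so we may assume $J\ne\emptyset$. Note that $f^J$ is the restriction of $f_{w^0}$ to a face. By (2.1.1), it is non-degenerate along every orbit.

The function $f^J$ is homogeneous of degree $1$ for the rational weight $\sum_{j\in J}v^j$, whose support is $S_J$. By Lemma 1.2, the inequality $\be_J\ges0$ follows if its critical locus in $Y_J$ has codimension at least $2a_J$. Let $\TT_{I'}\subset Y_J$ be an orbit containing a critical point, and put $B:=[n]\setminus I'\subset S_J$. The critical value is $0$ by homogeneity. So $f^J$ vanishes on $\TT_{I'}$ by non-degeneracy. Let $C\subset B$ be the index set of the linear part (1.3.1) of $f^J$ along $\TT_{I'}$. By Lemma 1.3b, the critical points in $\TT_{I'}$ form a set of codimension $|B|+|C|$ in $Y_J$. Let $w$ be $1$ on $C$, $1/2$ on $B\setminus C$, and $0$ elsewhere. Then $\pr w\mu\ges1$ on $A_J$. So (2.1.2) gives $|B|+|C|=2|w|\ges2a_J$, as required.

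For $J=J_0$, we have $S_J=C_I$ and $a_J=|C_I|$. By (1.1.1) and Lemma 1.3b, the coefficient $\be_{J_0}$ is the number of irreducible components of $Z_I$.

To prove (2.3.1), decompose $Y_J$ into orbits $O_e$. Here $e\in\{0,1\}^{S_J}$ indicates the vanishing coordinates. Let $\tau_e$ be the convex hull of $\{\mu\in A_J\mid\pr e\mu=0\}$. By Lemma 1.1,
$$\deg\chi(O_e,f^J)\les n-|e|-b(\tau_e).$$
Apply Lemma 2.2 to $f^J$, with $I$ replaced by $[n]\setminus B_J$. We take $k=(m-1)w^0_{B_J}+e$, where $m\ges2$ is such that $(m-1)w^0$ is integral. This gives $|e|+b(\tau_e)\ges a_J$. Equality is possible only if, for each $j\in J$, the vector $e_{B_j}$ is zero or belongs to $Q^j$.

A point of $Q^j$ whose support is contained in that of the vertex $v^j$ must be equal to $v^j$. So only the vectors $e=\sum_{j\in J'}v^j$ with $J'\subset J\cap H$ can contribute to $\be_J$. For such $e$, we have $|e|=a_{J'}$ and
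$$\chi(O_e,f^J)=(L-1)^{-|e|}\chi(\TT,f^{J\setminus J'}).$$
Since $\deg\chi(\TT,f^{J\setminus J'})\les n-a_{J\setminus J'}$ by the case $e=0$, the contribution is $\ep_{J\setminus J'}$. This proves Proposition 2.3.
\ms
Inverting (2.3.1) and substituting into (2.2.1), we get
$$c_I(m)=\sum_{J\subset[s]}\be_J\,p_J(m)\quad\hbox{with}\quad p_J(m):=\sum_{J'\subset H\setminus J}(-1)^{|J'|}\,|P_{J\cup J'}(m)|.\leqno(2.3.2)$$

\msn
{\bf 2.4.~Koszul complexes.} We now show that the alternating sums $p_J(m)$ are eventually Hilbert functions.

\msn
{\bf Proposition 2.4.} {\it We have $p_J(m)\ges0$ for every $J$ and $m\gg0$. There is $\ep>0$ such that $p_{J_0}(m)\ges\ep\,m^{\dim Q_I-\de}$ for all large $m$ with $mw^0$ integral.}

\msn
{\it Proof.} Let $\Lambda_j\subset\Z^{B_j}$ be the lattice of the $k$ such that $\pr k\mu$ is independent of $\mu\in A_j$, and denote this common value by $l_j(k)$. Put $\Lambda:=\bigoplus_j\Lambda_j$. Let $\Cc\subset\Lambda_\R\times\R$ be the cone of pairs $(k,M)$ satisfying
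$$M\ges0,\qquad k_i\ges0\ \ (i\notin I),\qquad\pr k\mu-M\ges0\ \ (\mu\in A\setminus A_0).\leqno(2.4.1)$$
All these inequalities are strict at $(w^0,1)$. So the interior of $\Cc$ is defined by the strict inequalities.

Let ${\mathcal R}:=\C[\Cc\cap(\Lambda\times\Z)]$, and let $\omega\subset{\mathcal R}$ be the ideal spanned by the interior lattice points. By the theorems of Hochster, Danilov and Stanley, $\omega$ is the canonical module of ${\mathcal R}$, and is maximal Cohen--Macaulay, see \cite[Theorem 6.3.5]{BH}. Grade ${\mathcal R}$ by $(M;l_1,\dots,l_s)$. Let $d_J(m)$ be the degree given by $M=m-1$, $l_j=m-1$ for $j\in J$, and $l_j=m$ for $j\notin J$. Then
$$|P_J(m)|=\dim\omega_{d_J(m)}\qquad(m\ges2).$$

For $j\in H$, let $\ell_j\in{\mathcal R}$ be a general linear combination of the monomials with exponents $(v,0)$, where $v$ runs over the vertices of $Q^j$. It is homogeneous, with $l_j=1$ and the other degrees $0$. So $p_J(m)$ is the Euler characteristic of the part of degree $d_J(m)$ of the Koszul complex of $(\ell_j)_{j\in H\setminus J}$ on $\omega$.

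Let ${\mathcal R}'\subset{\mathcal R}$ be the subring defined by $l_1=\dots=l_s=M$. It is positively graded by $M$, with irrelevant ideal ${\mathcal R}'_+$. Let $\Omega\subset{\rm Spec}\,{\mathcal R}$ be the complement of the zero set of ${\mathcal R}'_+$. This is the union of the torus orbits of those faces $\Gc\les\Cc$ which contain a point $(w,1)$ with $w\in Q_I$. For such a face, let $H_\Gc$ be the set of $j\in H$ such that $(v,0)\notin\Gc$ for every vertex $v$ of $Q^j$. The essential point is the inequality
$$|H_\Gc|\les{\rm codim}\,\Gc.\leqno(2.4.2)$$

To show it, put $c:={\rm codim}\,\Gc$. Choose $c$ of the linear forms in (2.4.1) which define the linear span of $\Gc$, and let $\varphi$ be their sum. If $j\in H_\Gc$ and $v$ is a vertex of $Q^j$, then $(v,0)\in\Cc\setminus\Gc$. So the values of these $c$ forms at $(v,0)$ are non-negative integers, not all zero. Hence $\varphi(v,0)\ges1$, and $\varphi(w_{B_j},0)\ges1$ by convexity, since $w_{B_j}\in Q^j$. For the other $j$, we have $\varphi(w_{B_j},0)\ges0$. Therefore
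$$|H_\Gc|\les\varphi(w,0)=\varphi(w,1)-\varphi(0,1)=-\varphi(0,1)\les c,$$
which proves (2.4.2).

For $j\in H\setminus H_\Gc$, one of the monomials of $\ell_j$ is invertible on the orbit of $\Gc$. As the coefficients are general, each of these $\ell_j$ lowers the dimension of the zero set in this orbit by at least one. By (2.4.2), the zero set of $(\ell_j)_{j\in H\setminus J}$ in $\Omega$ then has codimension at least $|H\setminus J|$. Since $\omega$ is maximal Cohen--Macaulay, the higher Koszul homology vanishes on $\Omega$. So it is annihilated by a power of ${\mathcal R}'_+$.

In a finitely generated graded ${\mathcal R}$-module, the part with fixed values of $l_1-M,\dots,l_s-M$ is a finitely generated ${\mathcal R}'$-module. For the higher Koszul homology this part is thus finite-dimensional. We get for $m\gg0$
$$p_J(m)=\dim\bigl(\omega/(\ell_j)_{j\in H\setminus J}\,\omega\bigr)_{d_J(m)}\ges0.\leqno(2.4.3)$$

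Now take $J=J_0$. For $j\in H\setminus J_0$, the polytope $Q^j$ is not a point. Choose $i_j\in B_j$ such that the $i_j$th coordinate is not constant on it. This coordinate is not constant on the support of any non-zero multiple of $\ell_j$ in $\C[\Lambda_j]$. So the monomials with a given $i_j$th coordinate are linearly independent in $\C[\Lambda_j]/(\ell_j)$. Taking the tensor product over the blocks, we see that the monomials with given values of all the $k_{i_j}$ are independent in $\C[\Lambda\times\Z]/(\ell_j)_{j\in H\setminus J_0}$. Those which lie in $\omega$ are then independent in the quotient in (2.4.3).

Let $\Lambda'\subset\Lambda$ be defined by $l_j=0$ for all $j$ and $k_{i_j}=0$ for $j\in H\setminus J_0$. It has rank $\dim Q_I-\de$. Since $(w^0,1)$ is an interior point of $\Cc$, there is $\ep'>0$ such that, for large $m$ with $mw^0$ integral,
$$mw^0-\textstyle\sum_{j\in J_0}v^j+k'\in P_{J_0}(m)\quad\hbox{for all $k'\in\Lambda'$ with $\|k'\|\les\ep'm$}.$$
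Counting these points gives the lower bound. This completes the proof of Proposition 2.4.

\msn
{\bf 2.5.~Proof of Theorem 2.1.} The degree bound and the case where $I$ is not regular were treated in 2.2. If $I$ is regular, all the terms of the sum for $c_I(m)$ in (2.3.2) are non-negative for $m\gg0$, by Propositions 2.3 and 2.4. The term $J=J_0$ gives the lower bound.

\msn
{\bf Remark 2.5a.} Assume that $f$ is as in Theorem 1, with compact diagonal face of codimension $\kappa$. Then $I=\emptyset$ is regular, and $\dim Q_\emptyset=\kappa-1$. By Theorem 2.1 and Lemma 1.5, the non-trivial pole $-\al_f$ of $Z_{f,0}$ has order at least $\kappa-\de$. Its order is at most $\kappa$, since a simplicial cone has at most $\kappa$ rays meeting $Q_\emptyset$. If $j\in H$, each variable of $B_j$ has weight $1$ at some vertex of $Q^j$, so all the monomials of $A_j$ are squarefree. Hence the order is exactly $\kappa$ as soon as each $A_j$ contains one monomial which is not squarefree.

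\msn
{\bf Remark 2.5b.} For $f=x^3+yz$ and $I=\emptyset$, the blocks are $\{x\}$ and $\{y,z\}$, and only the second belongs to $H$. For $m$ divisible by $3$, formula (2.2.1) reads $c_\emptyset(m)=(m-1)-(m-2)=1$. For $f=xyz$, it reads $\binom{m-1}2-\binom{m-2}2=m-2$. In general the monomials outside the diagonal face couple the blocks. The sets $P_J(m)$ are then not products, and this is why (2.4.2) is needed.

\sect{3. Proofs of the main theorems}
In this section we find an orbit to which the lower bound in Theorem 2.1 applies, and deduce the assertions of the introduction.

\msn
{\bf 3.1.~Choice of the orbit.} Let $f$ be Newton non-degenerate and singular at $0$, and let $U$ be as in Lemma 1.3a. Set
$$I:=\{i\in[n]\mid w_i=0\ \hbox{ for all }w\in Q_\emptyset\}.$$
Then $\al_I=\al_f$, $Q_I=Q_\emptyset$, and $I$ is regular. The diagonal face is the face on which $w^0$ is minimal. So it is compact if and only if $I=\emptyset$.

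The $g_i$ in (1.3.1) vanish at $0$, because $f$ is singular there. Let $W$ be an irreducible component through $0$ of their common zero set in the closure of $\TT_I$.

\msn
{\bf Lemma 3.1.} {\it The variety $W$ meets $\TT_I$. In particular $Z_I\ne\emptyset$.}

\msn
{\it Proof.} Let $\TT_{I'}$ be the orbit containing the generic point of $W$, so that $I'\subset I$. The set $C_{I'}$ consists of the $i\in C_I$ such that $g_i$ does not vanish identically on $\TT_{I'}$. Applying Lemma 1.3b at a point of $W\cap\TT_{I'}\cap U$, we get
$$|I|-|C_I|\les\dim W\les|I'|-|C_{I'}|.$$
Let $w$ be obtained from $w^0$ by adding a small $\ep>0$ to the coordinates in $I\setminus I'$, and subtracting $\ep$ from those in $C_I\setminus C_{I'}$. By the above inequality, $|w|\les\al_f$. A monomial of $A_0$ which contains $x_i$ with $i\in C_I\setminus C_{I'}$ is a monomial of $x_ig_i$, so it contains a variable indexed by $I\setminus I'$. Hence $N(w)\ges1$, and $w\in Q_\emptyset$. This forces $I'=I$.

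\msn
{\bf 3.2.~Proof of Theorem 1.} Assertion (a) follows from Lemma 1.3a and (1.5.1). Take $I$ and $W$ as in 3.1. If $I=\emptyset$, then $W=Z_\emptyset=\{0\}$, and (b) follows from Theorem 2.1 and Lemma 1.5. This case occurs if $f$ is convenient. By Lemma 3.1, it also occurs if the singularity is isolated, since $W$ consists of singular points.

In general, put $C:=C_I$ and $W^\circ:=W\cap\TT_I\cap U$. Write the variables as $(x_C,x',z)$, and set $h(x',z):=f(0,x',z)$. Every monomial of $h$ has degree at least $2$ in $x'$. Every monomial of $f-\sum_{i\in C}x_ig_i-h$ is divisible by some $x_i$ $(i\in C)$, and has degree at least $2$ in $(x_C,x')$.

Assume first that there is at least one variable $x'$. Then $h\ne0$, since the minimizer $w^0$ is positive on $x'$. Let $k'$ be a positive integral weight on $x'$, and give $z$ weight $0$. Let $h_{k'}$ be the initial form of $h$, of weight $N'(k')$. For $C'\subset C$, extend $k'$ to $k\in K_I$ by giving the value $N'(k')$ on $C'$ and $N'(k')+1$ on $C\setminus C'$. Then
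$$f_k=\textstyle\sum_{i\in C'}x_ig_i+h_{k'}.$$
These polynomials have no singular zero in the torus over $W^\circ$. So, at a zero of $h_{k'}$ with $x'$ in the torus and $z\in W^\circ$, the differential ${\rm d}h_{k'}$ is not a linear combination of the ${\rm d}g_i$. By Lemma 1.3b, $W^\circ$ is smooth and the ${\rm d}g_i$ span its conormal spaces. Hence $h_{k'}$ defines a smooth hypersurface, possibly empty, in the product of the torus and $W^\circ$. By generic smoothness, for general $z\in W^\circ$ each of the finitely many $h_{k'}(\,\cdot\,,z)$ is non-zero and has no singular zero in the torus. So $h_z:=h(\,\cdot\,,z)$ is Newton non-degenerate, with support function $N'$, and it is singular at $0$.

A weight $w'$ on $x'$ with $N'(w')\ges1$, extended by $1$ on $C$ and by $0$ on $I$, is admissible in (1). The vector $w^0$ is of this form. So $\al_{h_z}=\al_f-|C|$, and this minimum is attained at a positive weight. By the case already treated, $-\al_{h_z}$ is a pole of the series $R^{h_z}_0$ defined by $h_z$ at the origin.

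Now apply (1.4.2) to $f$ and the point $z$. For $k\in K_I$ and $m\ges2$, the condition $N(k)\ges m-1$ means that $N'(k')\ges m-1$ and $k_i\ges m-1$ for $i\in C$. Since $g_i(z)=0$, the restriction of $f_{k,m}$ over $z$ is $(h_z)_{k',m}$. Summing over the $k_i$ $(i\in C)$, we get
$$R_z(T)=L^{|C|-|I|}\,R^{h_z}_0(L^{-|C|}T).\leqno(3.2.1)$$
So $-\al_f$ is a pole of $R_z$.

If there is no variable $x'$, then $\al_f=|C|$. The same calculation gives (3.2.1) with $R_0^{h_z}(T)$ replaced by $\sum_{m\ges2}T^m$, and the conclusion is the same. Theorem 1 is thus proved.

\msn
{\bf 3.3.~Proof of Theorem 2.} We apply the preceding results to $g=\sum_iy_if_i$ and the set $S:=X\times(\C^r\setminus\{0\})$. Denote by $V_m^{\bf f}$ the coefficients defining $Z_{\bf f}$. Over an arc of $X$ along which the ideal $(f_1,\dots,f_r)$ has order $j$, the arcs $y$ with ${\rm ord}\,g\ges m$ have measure $L^{-\max(m-j,0)}$. The contribution to $e_m(X\times\C^r)$ is therefore $1$ if $j\ges m$, and $0$ otherwise. Subtracting the part with $y(0)=0$, we get
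$$e_m(S)=V^{\bf f}_m-L^{-r}V^{\bf f}_{m-1}\qquad(m\ges2).$$
As in (1.4.1), it follows that $R_S$ and $(1-L^{-r}T)Z_{\bf f}$ have the same poles.

The set $S$ is the union of the orbits $\TT_I$ on which some $y_i$ is non-zero. Each of them satisfies (2.1.1) and $\al_I\ges\al_{\bf f}$. Those with $\al_I=\infty$ contribute nothing for $m\ges2$. By Theorem 2.1, we have $\deg e_m(S)\les-m\al_{\bf f}$, and every orbit gives a non-negative contribution to the coefficient of $L^{-m\al_{\bf f}}$ for $m\gg0$.

Choose $i$ with $\al_{g^{(i)}}=\al_{\bf f}$. The polynomial $g^{(i)}$ is Newton non-degenerate and singular at the origin. Let $I$ be obtained from the index set which 3.1 attaches to $g^{(i)}$ by adding the index of $y_i$. Then $\al_I=\al_{\bf f}$, and $I$ is regular. Moreover $Z_I\ne\emptyset$, by Lemma 3.1 and the homogeneity of $g$ in $y$. So this orbit gives a positive contribution, and Theorem 2 follows from (1.5.1) and Lemma 1.5.

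\msn
{\bf 3.4.~Proofs of Corollaries 1 and 2.} Only finitely many non-degeneracy conditions are used, and they persist modulo almost all primes. By Hensel's lemma, the proof of Proposition 1.4 then applies over $F$, with $L$ replaced by $q$ and $E$ by the number of $\F_q$-points. So (1.5.1), (3.2.1) and the identity in 3.3 hold over $F$, with the same $D$ and $N$, and with a bound $m_0$ for the degree of $P$ which is independent of $F$. In particular there is no pole with real part greater than $-\al$. By (3.2.1), we are reduced to a situation where Lemma 1.5 applies.

Take $\rho=1$ in that lemma, and choose $m>m_0$ with $G_m|_{u=v}\ne0$. By (1.4.2), the product of $G_m$ and a suitable non-zero polynomial in $L$ has the form $E(Y)-E(Y')$, where $Y$, $Y'$ are varieties over $K$. The same expression over $F$ gives $|Y(\F_q)|-|Y'(\F_q)|$. The virtual Poincar\'e polynomials of $Y$ and $Y'$ are different. For almost all $\mathfrak p$, they are determined by the weights of the Frobenius eigenvalues \cite{De}. Hence the numbers of points differ over infinitely many extensions of the residue field. If $K=\Q$, they differ over $\F_p$ for infinitely many $p$. Indeed, otherwise they would agree over all finite fields of large characteristic, by \cite[Theorem 1.3]{Se}.

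For any such field, the coefficient of $T^m$ in $R_SD=P/(1-q^{-aN}T^N)^n$ is non-zero. Since $m>\deg P$, this function is not a polynomial. So $R_S$ has a pole with $|T|=q^a$. This proves Corollary 1.

For Corollary 2, take $r=1$ and $F=\Q_p$. The mean over $b$ of the normalized exponential sums is $e_m(X)$. For infinitely many $p$, the series $\sum_me_m(X)T^m$ has a pole $T_0$ with $|T_0|=p^{\al_f}$. If $p^{m\al_f}e_m(X)$ tended to $0$, then $(T-T_0)R_X(T)$ would tend to $0$ as $T\to T_0$ radially, which is impossible. This proves Corollary 2.

\end{document}
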